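\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Rd}{\mathbf{R}^d}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\fm}{f_{\max}}
\newcommand{\dto}{\xrightarrow{d}}
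\newcommand{\eps}{\varepsilon}

\title[Maximum degree of random geometric graphs]{Maximum degree of random geometric graphs throughout the super-connectivity regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take $n$ independent points in $\Rd$ with a common density and join those at distance at most $r$.
The maximum degree, and the radius at which it reaches a given value, are known to have Gumbel fluctuations when the degrees have order between $\log n$ and $(\log n)^d$.
We treat every order between $\log n$ and $n$.
For the uniform density the limit is always Gumbel, but from order $(\log n)^d$ on the extreme vertices cluster and the centering changes.
For a density with a non-degenerate mode the Gumbel law holds below order $n^{4/(d+4)}$ and fails at that order.
Above it the limit is normal, until, in dimension $d\ge5$, it becomes Weibull beyond order $n^{4/d}$.
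\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Fix $d\ge1$ and a norm $\|\cdot\|$ on $\Rd$.
Let $X_1,X_2,\dots$ be independent points with a bounded density $f$, and put $\CX_n:=\{X_1,\dots,X_n\}$.
The random geometric graph $G(\CX_n;r)$ joins two points of $\CX_n$ when their distance is at most $r$; the standard reference is Penrose~\cite{Pen}.
Given radii $r_n\to0$, we write $\deg_n$ for the degree and $\Delta_n$ for the maximum degree in $G(\CX_n;r_n)$.
The threshold radius $S_k=S_k(\CX_n)$ is the least $r$ at which some vertex has degree at least $k$, so that
\begin{equation}\label{eq:dual}
S_k\le r_n\iff\Delta_n\ge k.
\end{equation}

Laws of large numbers for $\Delta_n$ and $S_{k_n}$ are in \cite[Chapter~6]{Pen}.
M\"uller~\cite{Mul} proved two-point concentration of $\Delta_n$ for $nr_n^d\ll\log n$, and stated a Gumbel limit for the uniform density when $\log n\ll nr_n^d\ll(\log n)^d$.
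For $d\ge2$, Otsuka found the limit law of $S_{k_n}$ for $k_n\ll\log n$ in \cite{O1}, and for $\log n\lesssim k_n\ll(\log n)^d$ in \cite{O2}.
The density in \cite{O2} is uniform on a cube or has one smooth maximum, and the vertices of extreme degree are shown to be asymptotically Poisson.
The Poisson approximation used there stops at order $(\log n)^d$, and \cite[Remark~4.2]{O2} raises the possibility of clustering and leaves larger degrees open.

The maximum degree is a scan statistic whose window must be centered at a sample point.
When the center is free, there are Gumbel laws for the deviations of kernel density estimators \cite{BR,Rio}, related to the theory of Pickands~\cite{Pic}.
Chan~\cite{Cha} found the tail of the Poisson scan statistic for general windows, at levels that are a fixed multiple of the mean.
The position of the fullest window is Chernoff's estimator of the mode \cite{Che}, and maximization of a kernel estimator over the sample is studied in \cite{ABC}.
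For the value of the maximum, the restriction to sample points causes two of the three transitions below.

This paper covers the whole range $\log n\ll nr_n^d\ll n$, for every dimension and norm, and for a class of densities containing that of \cite{O2}.
For a $C^2$ density with a unique, non-degenerate and well separated maximum, the results are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ll}
order of the degrees & limit law of $\Delta_n$ and of $-S_{k_n}^d$\\ \hline
between $\log n$ and $(\log n)^d$ & Gumbel, no clusters (known, \cite{O2})\\
$(\log n)^d$, for $d\ge2$ & Gumbel, finite clusters\\
between $(\log n)^d$ and $n^{4/(d+4)}$ & Gumbel, clusters of diverging size\\
$n^{4/(d+4)}$ & maximum of a Gaussian field with drift\\
between $n^{4/(d+4)}$ and $\min(n,n^{4/d})$ & normal\\
$n^{4/d}$, for $d\ge5$ & normal minus an independent Weibull\\
between $n^{4/d}$ and $n$, for $d\ge5$ & negative of a Weibull
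\end{tabular}
\end{center}
For the uniform density the third row extends to all orders $o(n)$.
When $nr_n^d=n^{o(1)}$, we also obtain a Gumbel law for every H\"older continuous density.

We count each cluster at its highest vertex, the device known as anchoring (see \cite{BMP} for marked point processes).
The degrees near that vertex form a Gaussian analogue of the local field in \cite{Cha}.
Large clusters are reduced to finite ones by chaining through random thinnings of the vertex set, which needs no strong approximation and hence no extra lower bound on $r_n$.

\subsection{Notation}
We write $|A|$ for Lebesgue measure and $B$ for the closed unit ball.
Multiplying the norm by a constant only rescales $r$, so \emph{we assume $|B|=1$}; our $r^d$ is the $\theta r^d$ of \cite{O2}.
Let $F$ be the law of $X_1$, and put
\[
\fm:=\sup f,\qquad \bar f:=f/\fm,\qquad \mu_n:=n\fm r_n^d.
\]
The Poisson process with intensity $sf$ is $\CP_s$.
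For real $k,\lambda>0$ let
\[
\Psi(\lambda,k):=\Prob[\Po(\lambda)\ge k],\qquad I(\lambda,k):=\lambda-k+k\log(k/\lambda).
\]
The variable $Z$ is standard Gumbel: $\Prob[Z\le y]=\exp(-e^{-y})$.
Positive constants that do not depend on $n$ are denoted by $c,c_1,c_2$, and need not be the same at each occurrence.

\section{Main Results}
We mostly work with the following densities.

\begin{condition}\label{cond}
There is a bounded set $D$ such that $\sup\{f(x):\operatorname{dist}(x,D)\ge\delta\}<\fm$ for every $\delta>0$, and one of the following holds.
\begin{itemize}
\item \emph{Plateau.} $D$ is open and non-empty, $|\partial D|=0$, and $f=\fm$ on $D$.
We put $\kappa:=0$, $\gamma:=|D|$, and let $\nu$ be the uniform law on $D$.
\item \emph{Peak.} $D=\{0\}$ and $\bar f(x)=1-h(x)+o(\|x\|^\alpha)$ as $x\to0$, where $h$ is continuous, positive away from $0$, and positively homogeneous of degree $\alpha>0$.
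We put $\kappa:=d/\alpha$, $\gamma:=\int e^{-h}$ and $\nu(dz):=\gamma^{-1}e^{-h(z)}dz$.
\end{itemize}
\end{condition}

The densities of \cite[Condition~2.2]{O2} are the uniform density on the cube and peaks of class $C^{2m}$ with $\alpha=2m$.
Every peak satisfies
\begin{equation}\label{eq:peak}
1-\bar f(x)\ge c\min(\|x\|,1)^\alpha\qquad(x\in\Rd).
\end{equation}

\subsection{Gumbel regime}
Let $\phi(t)$ be the Euclidean length of $t$ times the $(d-1)$-volume of the orthogonal projection of $B$ on $t^\perp$; for $d=1$, this is the absolute value of $t$.
Let $Y$ be the continuous Gaussian field on $\Rd$ with
\[
\E[Y(t)]=-\phi(t),\qquad \operatorname{Cov}(Y(s),Y(t))=\phi(s)+\phi(t)-\phi(s-t),
\]
whose existence follows from \eqref{eq:cov} below.
Let $\Pi_\rho$ be an independent Poisson process of constant intensity $\rho\ge0$, and define
\[
\vartheta(\rho):=\Prob[Y<0\text{ on }\Pi_\rho]=\E\bigl[\exp\bigl(-\rho\,|\{t:Y(t)\ge0\}|\bigr)\bigr].
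\]
The volume in the exponent has finite positive mean, since $0<\Prob[Y(t)\ge0]\le e^{-\phi(t)/4}$.
So $\vartheta$ is positive, continuous and strictly decreasing, with $\vartheta(0)=1$.
We shall prove that
\begin{equation}\label{eq:H}
\CH:=\lim_{\rho\to\infty}\rho\,\vartheta(\rho)\quad\text{exists in }(0,\infty).
\end{equation}
It is the Pickands constant of $Y$, and $\CH=1$ when $B$ is a cube (Appendix~\ref{app:pickands}).
Finally, set
\[
L_n(\mu):=2\log\frac{n\fm}{\mu^{1+\kappa/2}},\qquad
\ell_n(\mu):=\log\frac{\gamma\,n\fm\,\vartheta\bigl(\mu/L_n(\mu)^d\bigr)}{\sqrt{2\pi L_n(\mu)}\,\bigl(\mu L_n(\mu)\bigr)^{\kappa/2}}.
\]

\begin{theorem}\label{thm:gumbel}
Let $d\ge1$ and let $f$ satisfy Condition~\ref{cond}.
\begin{enumerate}
\item Suppose $\log n\ll\mu_n\ll n^{2/(2+\kappa)}$.
Define $a_n>\mu_n$ by $I(\mu_n,a_n)=\ell_n(\mu_n)$, and put $b_n:=\sqrt{\mu_n/L_n(\mu_n)}$. Then
\[
\frac{\Delta_n-a_n}{b_n}\dto Z.
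\]
\item Suppose $k_n$ are integers with $\log n\ll k_n\ll n^{2/(2+\kappa)}$.
Define $a_n'<k_n$ by $I(a_n',k_n)=\ell_n(k_n)$, and put $b_n':=\sqrt{k_n/L_n(k_n)}$. Then
\[
\frac{a_n'-n\fm S_{k_n}^d}{b_n'}\dto Z.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For a plateau, the upper restriction on $\mu_n$ says only that $r_n\to0$.
For a peak it is sharp, by Corollary~\ref{cor:critical}.
Inverting $I$ gives, with $\ell=\ell_n(\mu_n)$ and $\ell'=\ell_n(k_n)$,
\[
a_n=\mu_n+\sqrt{2\mu_n\ell}+\tfrac13\ell+O(\ell^{3/2}\mu_n^{-1/2}),\qquad
a_n'=k_n-\sqrt{2k_n\ell'}+\tfrac23\ell'+O(\ell'^{\,3/2}k_n^{-1/2}).
\]
Below order $(\log n)^d$ the factor $\vartheta$ tends to $1$, and we recover \cite[Theorem~2.5 and Corollary~2.13]{O2}.
Above that order it tends to $0$.
For example, for the uniform density on the unit cube and $(\log n)^d\ll\mu\ll n$,
\[
\ell_n(\mu)=\log\frac n\mu+\Bigl(d-\frac12\Bigr)\log\Bigl(2\log\frac n\mu\Bigr)+\log\frac{\CH}{\sqrt{2\pi}}+o(1).
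\]
\end{remark}

To describe the extreme vertices, put
\[
w_n:=\bigl(\mu_nL_n(\mu_n)\bigr)^{-\kappa/(2d)},\qquad
\Phi_n:=\sum_{X\in\CX_n}\delta_{(X/w_n,\ (\deg_n(X)-a_n)/b_n)}.
\]
For a peak in the range of \cite{O2}, the scale $w_n$ has the order found in the expectation computed in \cite[Section~4.1]{O2}, rather than the order $k_n^{-1/(2m)}$ printed in \cite[Theorem~2.8]{O2}.
Let $\CC_\rho$ be the random set $\{0\}\cup Y(\Pi_\rho)\subset\R$, conditioned on $Y<0$ on $\Pi_\rho$.

\begin{theorem}\label{thm:pp}
Assume the setting of Theorem~\ref{thm:gumbel}(1).
\begin{enumerate}
\item If $X_n^*$ is any vertex of maximum degree, then $(X_n^*/w_n,(\Delta_n-a_n)/b_n)$ converges in distribution to the product of $\nu$ and the law of $Z$.
\item If $\mu_n/(2\log n)^d\to\rho\in[0,\infty)$, then in the vague topology
\[
\Phi_n\dto\sum_i\sum_{s\in\CC^{(i)}}\delta_{(z_i,\ y_i+s)},
\]
where $\{(z_i,y_i)\}$ is a Poisson process with intensity $\nu(dz)e^{-y}dy$, and the $\CC^{(i)}$ are copies of $\CC_\rho$, independent of it and of each other.
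The limit is a Poisson process if and only if $\rho=0$.
\item If $\mu_n\gg(\log n)^d$, then for every $\delta>0$ the number of vertices of degree at least $\Delta_n-\delta b_n$ tends to infinity in probability.
\end{enumerate}
\end{theorem}

For sub-polynomial degrees, no assumption on the shape of the maximum is needed.

\begin{theorem}\label{thm:holder}
Let $f$ be any density that is uniformly H\"older continuous on $\Rd$, and suppose $\log n\ll\mu_n=n^{o(1)}$.
Put $b_n:=\sqrt{\mu_n/(2\log n)}$, and let $a_n$ be the least integer $k\ge1$ with
\[
E_n(k):=\vartheta\Bigl(\frac{\mu_n}{(2\log n)^d}\Bigr)\,n\int_{\Rd}\Psi\bigl(nr_n^df(x),k\bigr)f(x)\,dx\le1.
\]
Then $a_n-\mu_n\sim\sqrt{2\mu_n\log n}$ and $(\Delta_n-a_n)/b_n\dto Z$.
\end{theorem}

\subsection{Localized regime}
Let $f$ be a peak and put $\chi_n:=\sqrt{\mu_n}\,r_n^\alpha$.
The condition $\mu_n\ll n^{2/(2+\kappa)}$ is equivalent to $\chi_n\to0$.
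In the remaining range the maximum degree is attained within distance $O(r_n)$ of the mode.
Let $W$ be the continuous centered Gaussian field with covariance $|(s+B)\cap(t+B)|$, taken \emph{independent} of the sample.

\begin{theorem}\label{thm:local}
Let $f$ be a peak, let $r_n\to0$, and suppose $\liminf\chi_n>0$. Put
\[
\widetilde\Delta_n:=\max_{i\le n}\bigl\{nF(X_i+r_nB)+\sqrt{\mu_n}\,W(X_i/r_n)\bigr\}.
\]
Then the L\'evy--Prokhorov distance between the laws of $\Delta_n/\sqrt{\mu_n}$ and $\widetilde\Delta_n/\sqrt{\mu_n}$ tends to $0$.
\end{theorem}

\subsection{Corollaries of main theorems}
Theorem~\ref{thm:local} yields explicit limits in terms of
\[
Q(t):=\int_Bh(t+z)\,dz.
\]

\begin{corollary}\label{cor:critical}
Let $f$ be a peak, let $\chi\in(0,\infty)$, and put $Z_\chi:=\max_{t\in\Rd}\{W(t)-\chi Q(t)\}$.
If $\chi_n\to\chi$, then
\[
\frac{\Delta_n-\mu_n}{\sqrt{\mu_n}}\dto Z_\chi.
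\]
If $\sqrt{k_n}\,(k_n/(n\fm))^{\alpha/d}\to\chi$, then $(k_n-n\fm S_{k_n}^d)/\sqrt{k_n}\dto Z_\chi$.
The law of $Z_\chi$ is non-degenerate and is not of Gumbel type.
\end{corollary}

For the last result, suppose that $\alpha=2m$ and $f$ is $C^{2m}$ near $0$, so that $h$ is a polynomial. Assume that
\begin{equation}\label{eq:nondeg}
\text{$0$ is the only minimizer of $Q$, and $\Sigma:=\nabla^2Q(0)$ is positive definite.}
\end{equation}
This holds whenever $h$ is convex, and so always when $m=1$.
Indeed, for $v\ne0$ the polynomial $\partial_v^2h$ is then non-negative and not identically zero, so the even function $Q$ has positive definite Hessian everywhere.
Let $U\ge0$ be independent of $W$, with the Weibull law
\[
\Prob[U>y]=\exp(-v_\Sigma\,y^{d/2}),\qquad v_\Sigma:=|\{z:z^{\top}\Sigma z\le2\}|.
\]
Put $\lambda_n^*(r):=n\max_xF(x+rB)$ and $\tau_n:=\chi_n\mu_n^{-2/d}$.

\begin{corollary}\label{cor:super}
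Under these assumptions, let $r_n\to0$, $\chi_n\to\infty$ and $\tau_n\to\tau\in[0,\infty]$. Then
\[
\frac{\Delta_n-\lambda_n^*(r_n)}{(1+\tau_n)\sqrt{\mu_n}}\dto\frac{W(0)-\tau U}{1+\tau},
\]
where $W(0)$ is standard normal and the limit is $-U$ if $\tau=\infty$.
If $r_n$ is chosen so that $\lambda_n^*(r_n)$ is an integer $k_n$, then $(\mu_n-n\fm S_{k_n}^d)/((1+\tau_n)\sqrt{\mu_n})$ has the same limit.
\end{corollary}

\begin{remark}
If $d\le4$, then $\tau=0$.
If $d\ge5$, then $\tau_n$ has order one when $\mu_n$ has order $n^{4m/(4m+d-4)}$.
When \eqref{eq:nondeg} fails, Theorem~\ref{thm:local} still applies, but we give no explicit limit.
In general none can be given in terms of $h$ and $\tau$; see Remark~\ref{rem:example}.
\end{remark}

\section{Proofs for the Gumbel regime}

\subsection{Homogeneous Poisson process}
Put $\psi(t):=|B\setminus(t+B)|$.
A chord of $B$ parallel to $t$ contributes to $\psi(t)$ the smaller of its length and the length of $t$.
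Hence $u\psi(t/u)$ increases to $\phi(t)$ as $u\uparrow\infty$.
As $\psi(t)=1$ for $\|t\|\ge2$, we get
\begin{equation}\label{eq:psi}
\min(1,\|t\|/2)\le\psi(t)\le\phi(t)\le c\|t\|.
\end{equation}
The functions $v_t:=\one_{t/u+B}-\one_B$ satisfy $\int v_t=0$ and $\int(v_s-v_t)^2=2\psi((s-t)/u)$. So, as $u\to\infty$,
\begin{equation}\label{eq:cov}
u\int_Bv_t\to-\phi(t),\qquad u\int v_sv_t\to\phi(s)+\phi(t)-\phi(s-t).
\end{equation}

For real $0<\lambda<k$ define
\[
\eps:=\frac{k-\lambda}{\lambda},\qquad u:=\lambda\eps^2,\qquad\rho^*:=\frac{\lambda}{u^d},\qquad q(\lambda,k):=\lambda\,\vartheta(\rho^*)\,\Psi(\lambda,k),
\]
and let $q(0,k):=0$.
A sequence of pairs $(\lambda,k)$ is \emph{admissible} if $\eps\to0$ and $u\to\infty$.
Limits in this subsection are taken along such a sequence, $\Psi$ means $\Psi(\lambda,k)$, and $b$ is any sequence with $b\sim1/\eps$.

Let $\eta$ be a Poisson process of intensity $\lambda$ on $\Rd$, with edges between points at distance at most $1$, and put $\zeta(x):=(\deg(x)-k)/b$.
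Give the points independent labels, uniform on $[0,\rho^*]$.
The points with label at most $\rho$ form a process $\eta_\rho$ of intensity $\rho u^d$.
Their degrees are always computed in the full graph.
We write $\Prob^x$ for probabilities when a vertex is added at $x$.

Given $\eta(B)=j$, the difference $\eta(x+B)-\eta(B)$ has the law of $\Po(\lambda\psi)-\Bi(j,\psi)$, with independent terms and $\psi=\psi(x)$. For all real $s$,
\begin{equation}\label{eq:mgf}
\E\bigl[e^{s(\Po(\lambda\psi)-\Bi(j,\psi))}\bigr]\le\exp\bigl(\psi\{\lambda(e^s-1)+j(e^{-s}-1)\}\bigr).
\end{equation}

\begin{lemma}\label{lem:local}
Suppose $0<\rho'\le\rho^*$ and $\rho'\to\rho<\infty$. Fix $y\in\R$ and $R,A>0$. Under $\Prob^0[\,\cdot\mid\zeta(0)\ge y]$ the following hold.
\begin{enumerate}
\item The variable $\zeta(0)-y$ and the finite family $\{\zeta(x)-\zeta(0):x\in\eta_{\rho'},\ \|x\|\le R/u\}$ converge jointly in distribution to a standard exponential variable and an independent copy of $\{Y(t):t\in\Pi_\rho\cap RB\}$.
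\item The expected number of $x\in\eta_{\rho'}$ with $R/u<\|x\|\le A$ and $\zeta(x)\ge y$ has upper limit at most $c\int_{\|t\|>R}e^{-c_1\|t\|}dt$, with $c,c_1$ independent of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The exponential limit follows from Lemma~\ref{lem:tail}.
It remains to prove convergence of the family given $\eta(B)=j$, for any integers $j=k+O(b)$.
Since $b\sim\lambda\eps/u$, we have $j=\lambda(1+\eps+o(\eps))$.

Each of the $j$ points belongs to $\eta_{\rho'}\cap(R/u)B$ with probability $\rho'R^d/\lambda$.
So the number of such points converges to $\Po(\rho R^d)$, and their positions are independent and uniform.
Condition on these points being $t_1/u,\dots,t_i/u$.
The other $j-i$ points are then independent, with constant density $\varrho=1+O(1/\lambda)$ on $B\setminus(R/u)B$.
For $u>2R$ we have $\deg(t_l/u)-\deg(0)=\int v_{t_l}\,d\eta$, and $v_{t_l}$ vanishes on $(R/u)B$.

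Fix reals $s_l$ and put $v:=\sum_ls_lv_{t_l}$, a bounded function supported on a set of volume $O(1/u)$.
The conditional value of $\log\E[\exp(\eps\int v\,d\eta)]$ is
\begin{align*}
&\lambda\int_{B^c}(e^{\eps v}-1)+(j-i)\log\Bigl(1+\varrho\int_B(e^{\eps v}-1)\Bigr)\\
&\qquad=\lambda\int(e^{\eps v}-1)+(1+o(1))\lambda\eps\int_B(e^{\eps v}-1)+O(\lambda\eps^2/u^2)
=\frac u2\int v^2+u\int_Bv+o(1).
\end{align*}
By \eqref{eq:cov} this tends to $\log\E[\exp(\sum_ls_lY(t_l))]$, which proves (1).

(2) Put $k':=k+by-1$, so that eventually $k'\ge\lambda(1+\eps/2)$.
For $j\ge k'$, the bound \eqref{eq:mgf} with $e^s=\sqrt{j/\lambda}$ gives
\[
\Prob[\eta(x+B)\ge j\mid\eta(B)=j]\le\exp\bigl(-\psi(x)(\sqrt j-\sqrt\lambda)^2\bigr)\le e^{-c_1u\psi(x)}.
\]
The pair $(\eta(B),\eta(x+B))$ is exchangeable, so both counts are at least $k'$ with probability at most $2\Psi(\lambda,k')e^{-c_1u\psi(x)}$.
By the Mecke formula \eqref{eq:mecke} and Lemma~\ref{lem:tail}, the expectation in (2) is at most
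$c\rho'u^d\int_{R/u<\|x\|\le A}e^{-c_1u\psi(x)}dx$.
Now use \eqref{eq:psi} and substitute $x=t/u$.
\end{proof}

A \emph{step function} is a finite sum $g=\sum_i\theta_i\one_{[y_i,\infty)}$ with $\theta_i\in(0,\infty]$. For such $g$, put
\[
\Gamma_\rho(g):=\int_\R\E\Bigl[1-\exp\Bigl(-\sum_{s\in\CC_\rho}g(z+s)\Bigr)\Bigr]e^{-z}\,dz.
\]
If $g=\infty\cdot\one_{[y,\infty)}$, then $\Gamma_\rho(g)=e^{-y}$ for every $\rho$.

\begin{lemma}\label{lem:finite}
Suppose $0<\rho'\le\rho^*$ and $\rho'\to\rho<\infty$. For every cube $C$ and step function $g$,
\[
1-\E\Bigl[\exp\Bigl(-\sum_{x\in\eta_{\rho'}\cap C}g(\zeta(x))\Bigr)\Bigr]=|C|\,\rho'u^d\,\Psi\,\vartheta(\rho)\,\bigl(\Gamma_\rho(g)+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
Choose $y$ with $g=0$ on $(-\infty,y)$, and let $\Xi$ be the sum in the exponent.
The \emph{anchor} is the point of $\eta_{\rho'}\cap C$ of largest degree, with ties broken lexicographically.
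If $\Xi>0$, the anchor has $\zeta\ge y$.
By \eqref{eq:mecke}, the left-hand side equals
\[
\rho'u^d\,\Psi(\lambda,k+by)\int_C\E^x\bigl[(1-e^{-\Xi})\one\{x\text{ is the anchor}\}\bigm|\zeta(x)\ge y\bigr]\,dx,
\]
where the added point $x$ is counted in $\eta_{\rho'}$.

Fix $x$ in the interior of $C$.
By Lemma~\ref{lem:local}(2), restricting the sum and the choice of anchor to points within distance $R/u$ of $x$ changes the integrand by an amount whose upper limit vanishes as $R\to\infty$.
Lemma~\ref{lem:local}(1) applies to the restricted integrand, because in the limit there are almost surely no ties and no values at jumps of $g$.
Letting $R\to\infty$, we find that the integrand tends to $e^y\vartheta(\rho)\Gamma_\rho(g)$.
Since $\Psi(\lambda,k+by)\sim e^{-y}\Psi$, bounded convergence finishes the proof.
\end{proof}

When $\rho^*\to\infty$, the vertices with bounded labels already come close to the maximum.

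\begin{lemma}\label{lem:chain}
Suppose $\rho^*\to\infty$ and take $b=1/\eps$. Let $\delta\in(0,1)$, and let $C'$ be an open cube containing the closure of the cube $C$. For all sufficiently large fixed $\rho$,
\[
\limsup\frac1{u^d\Psi}\,\Prob\Bigl[\max_{\eta\cap C}\zeta\ge0,\ \max_{\eta_\rho\cap C'}\zeta<-\delta\Bigr]\le\delta.
\]
\end{lemma}

\begin{proof}
Let $x$ have label $\omega\ge1$.
A \emph{candidate} for $x$ is a point with label at most $\omega/2$ within distance $\omega^{-1/(2d)}/u$ of $x$.
Call $x$ \emph{bad} if $\zeta(x)\ge-1$ and no candidate $x'$ satisfies
\begin{equation}\label{eq:step}
\zeta(x')\ge\min(\zeta(x),0)-\omega^{-1/(8d)}.
\end{equation}

We bound the probability that an added point at $0$, with label $\omega\in[1,\rho^*]$, is bad given $\eta(B)=j\ge k-b$.
For $j\ge k$ the right-hand side of \eqref{eq:step} does not depend on $j$, and adding points only adds candidates and raises degrees.
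So we may assume $j\le\lceil k\rceil$, and then eventually $\lambda\le j\le\lambda(1+2\eps)$.
Each of the $j$ points is a candidate with probability $\sqrt\omega/(2\lambda)$.
Thus there is no candidate with probability at most $e^{-\sqrt\omega/2}$, and the mean number of candidates is at most $\sqrt\omega$.

Given that a specified point is a candidate located at $x'$, its degree is $j+\Po(\lambda\psi)-\Bi(j-1,\psi)$, where $\psi=\psi(x')\le c\,\omega^{-1/(2d)}/u$.
Put $s:=\eps\omega^{1/(4d)}$.
Since $\omega\le\rho^*\le\lambda/u=\eps^{-2}$, we have $\eps\le s\le1$, and hence
\[
\psi\{\lambda(e^{-s}-1)+j(e^s-1)\}\le c\,\psi\lambda s^2\le c_1.
\]
By \eqref{eq:mgf} at $-s$, the probability that $\zeta(x')<\zeta(0)-\omega^{-1/(8d)}$ is at most $c\exp(-\omega^{1/(8d)})$.
Therefore, by \eqref{eq:mecke}, the expected number of bad points in $C'$ with label above $\rho$ is at most
\[
c\,|C'|\,u^d\,\Psi\int_\rho^\infty\Bigl(e^{-\sqrt\omega/2}+\sqrt\omega\exp(-\omega^{1/(8d)})\Bigr)d\omega.
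\]
This is at most $\delta u^d\Psi$ when $\rho$ is large.

Suppose there is no such bad point, and start from $x\in\eta\cap C$ with $\zeta(x)\ge0$.
While the current label exceeds $\rho$, move to a candidate satisfying \eqref{eq:step}.
The labels at least halve at each move.
So the total loss in $\min(\zeta,0)$ is at most $c\rho^{-1/(8d)}\le\delta$, and the total distance travelled is at most $c/u$.
In particular every point visited lies in $C'$ and has $\zeta\ge-1$, so the next move is always available.
We end at a point of $\eta_\rho\cap C'$ with $\zeta\ge-\delta$.
\end{proof}

\begin{proposition}\label{prop:hom}
The limit \eqref{eq:H} exists. Moreover, let $P(\lambda,k)$ be the probability that some vertex of $\eta$ in a fixed cube $C$ has degree at least $k$.
\begin{enumerate}
\item Along every admissible sequence, $P(\lambda,k)\sim|C|\,q(\lambda,k)$. If $\rho^*\to\infty$, this remains true when only vertices of $\eta_{\rho^*/2}$ are examined.
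\item There is $c$ such that $P(\lambda,k)\le c\,q(\lambda,k)$ for all $0<\lambda<k$ with $u\ge c$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), we may assume that $\rho^*$ converges in $[0,\infty]$.
If the limit is finite, use Lemma~\ref{lem:finite} with $\rho'=\rho^*$ and $g=\infty\cdot\one_{[0,\infty)}$.

Now take any admissible sequence with $\rho^*\to\infty$, and let $\underline P,\overline P$ be the lower and upper limits of $P(\lambda,k)/(|C|u^d\Psi)$.
By Lemmas~\ref{lem:finite} and~\ref{lem:chain}, for every $\rho_1>0$ and all large $\rho$,
\[
\rho_1\vartheta(\rho_1)\le\underline P\le\overline P\le\bigl(|C'|e^\delta\rho\,\vartheta(\rho)+\delta\bigr)/|C|.
\]
So $\sup_\rho\rho\vartheta(\rho)$ is finite. Letting $\rho\to\infty$, then $\delta\to0$ and $|C'|\to|C|$, we obtain
\[
\sup_\rho\rho\,\vartheta(\rho)\le\underline P\le\overline P\le\liminf_{\rho\to\infty}\rho\,\vartheta(\rho).
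\]
This proves \eqref{eq:H}, and also (1), because $q(\lambda,k)=\rho^*\vartheta(\rho^*)u^d\Psi$.
The lower bound used only $\eta_{\rho_1}$, so it holds for $\eta_{\rho^*/2}$ too.

If (2) fails, then $P/q\to\infty$ along a sequence with $u\to\infty$.
The first moment bound $P\le|C|\lambda\Psi$ forces $\rho^*\to\infty$.
Then $\eps^2\le1/\rho^*\to0$, so the sequence is admissible, contradicting (1).
\end{proof}

By \eqref{eq:H} and continuity, $\vartheta(\rho)\sim\vartheta(\rho')$ whenever $\rho\sim\rho'$, and
\begin{equation}\label{eq:order}
c_1\min(\lambda,u^d)\le\lambda\,\vartheta(\lambda/u^d)\le c_2\min(\lambda,u^d)\qquad(\lambda,u>0).
\end{equation}
With Lemma~\ref{lem:tail}, it follows that along admissible sequences, for bounded $s$ and $y$,
\begin{equation}\label{eq:shift}
q(\lambda,k)\to0,\qquad q(\lambda-sb,k+yb)\sim e^{-s-y}q(\lambda,k).
\end{equation}

\begin{lemma}\label{lem:compare}
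If $u\ge8d$ and $p:=k-\lambda\ge4d$, then $q(x\lambda,k)\le c\,x^{p/2}q(\lambda,k)$ for all $x\in[0,1]$.
\end{lemma}

\begin{proof}
Let $x>0$. For $j\ge k$, the ratio $\Prob[\Po(x\lambda)=j]/\Prob[\Po(\lambda)=j]$ is $x^je^{\lambda(1-x)}\le x^{j-\lambda}\le x^p$.
Replacing $\lambda$ by $x\lambda$ multiplies $u$ by $x^{-1}(1+(1-x)p/u)^2\le x^{-1-2p/u}$.
By \eqref{eq:order}, $q(x\lambda,k)/q(\lambda,k)\le c\,x^{p-d-2dp/u}\le c\,x^{p/2}$.
\end{proof}

\subsection{Maximum degree and threshold radius}
We treat Theorems~\ref{thm:gumbel}(1) and~\ref{thm:holder} together, and write $\mu=\mu_n$, $r=r_n$, $p:=a_n-\mu$.
Put $L:=L_n(\mu)$ in the first setting. In the H\"older setting put $L:=2\log n$ and $w_n:=1$.
In both,
\begin{equation}\label{eq:p}
L\to\infty,\qquad p\sim\sqrt{\mu L}=o(\mu),\qquad b_n\sim\mu/p,\qquad p^2=o(n).
\end{equation}
Indeed, in the first setting \eqref{eq:order} gives $\ell_n(\mu)=L/2+O(\log L)=o(\mu)$, whence $p^2/\mu\sim L$. Also $\mu L/n\le\fm Le^{-L/2}\to0$.
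In the H\"older setting, the set $\{\mu\bar f\ge\mu-1\}$ has $F$-measure at least $\mu^{-c}=n^{-o(1)}$, and the factor $\vartheta$ is $n^{-o(1)}$.
So Lemma~\ref{lem:tail} gives $E_n(\mu+s\sqrt{\mu L})=n^{1-s^2+o(1)}$ for each $s>0$, and \eqref{eq:p} follows.

Choose $\sigma=\sigma_n$ with $\sigma\sqrt n\to\infty$ and $\sigma p\to0$.
Then $\sigma\mu=o(b_n)$.
Realizing $\CP_s$ as a Poisson number of the $X_i$, we have with probability tending to $1$
\begin{equation}\label{eq:sandwich}
\CP_{(1-\sigma)n}\subset\CX_n\subset\CP_{(1+\sigma)n}.
\end{equation}

Fix $\beta$ with $B\subset(-\beta,\beta)^d$ and an integer $M\ge3$.
Tile $\Rd$ by cubic \emph{cells} of side $\beta r$, grouped into cubic \emph{blocks} of $M^d$ cells.
A block $T$ has center $x_T$. Removing its outer layer of cells gives its \emph{core}, and adding one layer gives $T^+$.
Degrees in the core depend only on the points in $T$, and degrees in $T$ only on the points in $T^+$. Put
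\[
\lambda_T^-:=(1-\sigma)\mu\inf_{T^+}\bar f,\qquad\lambda_T^+:=(1+\sigma)\mu\sup_{T^+}\bar f.
\]
Fix a ball $K$ such that $\bar f\le1-c$ within distance $1$ of its complement.
This is possible in the H\"older setting too, as a uniformly continuous density vanishes at infinity.
Let $\CT$ be the set of blocks meeting $K$.

\begin{lemma}\label{lem:blocks}
There are families $\CG=\CG_n\subset\CT$ such that:
\begin{enumerate}
\item uniformly in $T\in\CG$, we have $\lambda_T^\pm=\mu+o(p)$ and $\lambda_T^+-\lambda_T^-=o(b_n)$;
\item $\sum_{T\in\CT\setminus\CG}q(\lambda_T^+,a_n+b_ny)\to0$ for every $y\in\R$;
\item the measure $\nu_n:=(M\beta)^d\sum_{T\in\CG}q(\lambda_T^+,a_n)\,\delta_{x_T/w_n}$ has total mass tending to $1$, and under Condition~\ref{cond} it converges weakly to $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the setting of Theorem~\ref{thm:gumbel}, Lemma~\ref{lem:tail} and the definition of $a_n$ give
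\begin{equation}\label{eq:norm}
q(\mu,a_n)\sim\gamma^{-1}(r/w_n)^d,\qquad(r/w_n)^d=L^{\kappa/2}e^{-L/2}\to0.
\end{equation}
By Lemma~\ref{lem:compare} with $\lambda=(1+\sigma)\mu$, and by \eqref{eq:shift}, every block then satisfies
\begin{equation}\label{eq:dom}
q(\lambda_T^+,a_n+b_ny)\le c\,(r/w_n)^d\bigl(\sup\nolimits_{T^+}\bar f\bigr)^{p/3}.
\end{equation}

\emph{Plateau.} Let $\CG$ consist of the blocks with $T^+\subset D$.
For these $\lambda_T^\pm=(1\pm\sigma)\mu$, so (1) holds, and (3) follows from \eqref{eq:shift} and \eqref{eq:norm}.
Fix $\delta>0$. For large $n$, any other block either lies within distance $2\delta$ of $\partial D$ or has $\operatorname{dist}(T^+,D)\ge\delta$.
By \eqref{eq:dom}, the sum in (2) is at most $c\,|\{x:\operatorname{dist}(x,\partial D)\le2\delta\}|+o(1)$. Now let $\delta\to0$.

\emph{Peak.} Here $\mu w_n^\alpha=b_n$. For fixed $R$, uniformly over $\|x_T\|\le Rw_n$,
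\[
\lambda_T^\pm=\mu-b_n\bigl(h(x_T/w_n)+o(1)\bigr),\qquad q(\lambda_T^+,a_n)\sim\gamma^{-1}(r/w_n)^de^{-h(x_T/w_n)}.
\]
Let $R_n\to\infty$ so slowly that this still holds with $R=R_n$ and that $b_nR_n^\alpha=o(p)$.
Take $\CG:=\{T\in\CT:\|x_T\|\le R_nw_n\}$.
Then (1) holds, and $\nu_n$ is a Riemann sum for $\nu$ up to a factor $1+o(1)$, which gives (3).
By \eqref{eq:peak} and \eqref{eq:dom}, the sum in (2) is at most $c\int_{\|z\|\ge R_n/2}\exp(-c_1\|z\|^\alpha)\,dz\to0$.

\emph{H\"older density.} Since $r=n^{-1/d+o(1)}$, every block has $\lambda_T^+-\lambda_T^-\le\mu(2\sigma+cr^{c_1})=o(b_n)$.
For fixed $\delta>0$, Lemma~\ref{lem:tail} gives
\[
n\,\Psi(\mu-\delta p,\ a_n-\delta p/2)=n^{1-(1+\delta/2)^2+o(1)}\to0.
\]
Let $\delta_n\to0$ so slowly that the left-hand side still tends to $0$ and $\delta_np/b_n\to\infty$.
Take $\CG:=\{T\in\CT:\lambda_T^+>\mu-\delta_np\}$.
Then (1) holds. So does (2), because $q(\lambda,k)\le\lambda\Psi(\lambda,k)$ and $\CT$ has $O(n/\mu)$ elements.
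For $k\in\{a_n-1,a_n\}$, the same estimate shows that the complement of $\bigcup\CG$ contributes $o(1)$ to $E_n(k)$.
By (1) and Lemma~\ref{lem:tail}, a block $T\in\CG$ contributes $(1+o(1))(M\beta)^dq(\lambda_T^+,a_n)$, uniformly.
Now (3) follows from $E_n(a_n)\le1<E_n(a_n-1)$.
\end{proof}

\begin{proposition}\label{prop:laplace}
In the setting of Theorem~\ref{thm:gumbel}(1), let $g(z,y)=\sum_i\theta_i\one\{z\in A_i,\ y\ge y_i\}$ be a finite sum with $\theta_i\in(0,\infty]$ and Borel sets $A_i$ such that $|\partial A_i|=0$.
Suppose that $\mu/L^d\to\rho<\infty$, or else that all $\theta_i=\infty$, in which case $\Gamma_\rho$ does not depend on $\rho$. Then
\[
\E\Bigl[\exp\Bigl(-\int g\,d\Phi_n\Bigr)\Bigr]\to\exp\Bigl(-\int\Gamma_\rho(g(z,\cdot))\,\nu(dz)\Bigr).
\]
In the setting of Theorem~\ref{thm:holder}, $\Prob[\Delta_n<a_n+b_ny]\to\exp(-e^{-y})$ for every $y$.
\end{proposition}

\begin{proof}
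Adding points to the sample can only increase $\int g\,d\Phi_n$.
By \eqref{eq:sandwich}, it suffices to prove the result for each of $\CP_{(1\pm\sigma)n}$.
After scaling by $1/r$, such a process on $T^+$ can be coupled between homogeneous processes of intensities $\lambda_T^-$ and $\lambda_T^+$.

Call a vertex \emph{high} if its degree is at least $k:=a_n+b_n\min_iy_i$.
The expected number of high vertices outside $K$ is at most $2ne^{-c\mu}\to0$.
By Proposition~\ref{prop:hom}(2), a cell of $T$ contains a high vertex with probability at most $c\,q(\lambda_T^+,k)$, where $c$ does not depend on $M$.
Let $\CG'$ consist of the $T\in\CG$ for which $T/w_n$ meets no $\partial A_i$.
By Lemma~\ref{lem:blocks} and \eqref{eq:shift}, the blocks of $\CT\setminus\CG'$ contain a high vertex with probability $o(1)$.
The outer layer of a block has at most $2dM^{d-1}$ cells, so the outer layers of the blocks of $\CG'$ contain a high vertex with probability at most $c/M+o(1)$.

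It remains to consider the contributions $\Xi_T$ to $\int g\,d\Phi_n$ of the cores of the blocks $T\in\CG'$.
They are independent, and $g(x/w_n,\cdot)$ is the same step function for all $x\in T$.
By Lemma~\ref{lem:blocks}(1), for any choice of $T=T_n\in\CG'$ the pairs $(\lambda_T^\pm,a_n)$ are admissible, with $1/\eps\sim b_n$ and $\rho^*\sim\mu/L^d$, and the two values $q(\lambda_T^\pm,a_n)$ are asymptotically equal.
Apply Lemma~\ref{lem:finite} with $\rho'=\rho^*$, or Proposition~\ref{prop:hom}(1) and \eqref{eq:shift} if all $\theta_i=\infty$.
As the choice of $T_n$ was arbitrary, we obtain, uniformly in $T\in\CG'$,
\[
1-\E[e^{-\Xi_T}]=((M-2)\beta)^d\,q(\lambda_T^+,a_n)\,\bigl(\Gamma_\rho(g(x_T/w_n,\cdot))+o(1)\bigr).
\]
These quantities tend to $0$ uniformly. By Lemma~\ref{lem:blocks}(3),
\[
\prod_{T\in\CG'}\E[e^{-\Xi_T}]\to\exp\Bigl(-(1-2/M)^d\int\Gamma_\rho(g(z,\cdot))\,\nu(dz)\Bigr).
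\]
Let $M\to\infty$.
In the H\"older setting take a single term, with $A_1=\Rd$ and $\theta_1=\infty$. Then $\CG'=\CG$, and only the total mass of $\nu_n$ is used.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gumbel} and~\ref{thm:holder}]
The statements on $\Delta_n$ follow from Proposition~\ref{prop:laplace} and \eqref{eq:p}.
For the threshold radius, fix $y$ and choose $r_n$ so that $\mu_n=a_n'-b_n'y$.
As in \eqref{eq:p}, $k_n-a_n'\sim\sqrt{k_nL_n(k_n)}$.
So $\mu_n\sim k_n$, and therefore $\ell_n(\mu_n)-\ell_n(k_n)\to0$.
By Lemma~\ref{lem:tail}, for every fixed $y'$,
\[
I(\mu_n,k_n)=\ell_n(\mu_n)+y+o(1),\qquad I(\mu_n,a_n+b_ny')=\ell_n(\mu_n)+y'+o(1).
\]
Since $I(\mu_n,\cdot)$ increases on $[\mu_n,\infty)$, this gives $k_n=a_n+b_n(y+o(1))$.
By \eqref{eq:dual},
\[
\Prob\bigl[a_n'-n\fm S_{k_n}^d<b_n'y\bigr]=\Prob[\Delta_n<k_n]\to\exp(-e^{-y}).\qedhere
\]
\end{proof}

\subsection{Point process}
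\begin{proof}[Proof of Theorem~\ref{thm:pp}]
(1) Let $|\partial A|=0$.
By Proposition~\ref{prop:laplace}, the normalized maximum degrees in $w_nA$ and in its complement converge jointly to $Z_1+\log\nu(A)$ and $Z_2+\log\nu(A^c)$, where $Z_1,Z_2$ are independent copies of $Z$.
These are almost surely distinct.
The probability that the first is the larger and is at most $y$ equals $\nu(A)\exp(-e^{-y})$, as required.

(2) Here $L\sim2\log n$, so $\mu/L^d\to\rho$.
The limit in Proposition~\ref{prop:laplace} is the Laplace functional of the stated cluster process.
That process has finitely many points above each level, since $\int\Prob[Y(t)\ge-s]\,dt<\infty$ for all $s$.
Hence the counts in finitely many sets $A_i\times[y_i,\infty)$ converge jointly.
Taking differences, so do the counts in boxes, which gives vague convergence in distribution \cite[Chapter~4]{Kal}.
If $\rho=0$, then $\CC_\rho=\{0\}$.
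If $\rho>0$, distinct points of the limit share a first coordinate.
This is impossible for a Poisson process whose intensity is a product with diffuse first factor $\nu$.

(3) Now $\mu/L^d\to\infty$.
Mark each vertex independently with probability $1/2$, and let $\Delta_n'$ be the largest degree of a marked vertex.
By the last assertion of Proposition~\ref{prop:hom}(1), the proof of Proposition~\ref{prop:laplace} gives $(\Delta_n'-a_n)/b_n\dto Z$.
Since $\Delta_n'\le\Delta_n$ and the two limit laws agree, $(\Delta_n-\Delta_n')/b_n\to0$ in probability.
If $N_n$ is the number of vertices in the statement, then for every $J$,
\[
2^{-J}\,\Prob[N_n\le J]\le\Prob[\Delta_n'<\Delta_n-\delta b_n]\to0.\qedhere
\]
\end{proof}

\section{Proofs for the localized regime}
Assume the hypotheses of Theorem~\ref{thm:local}; then $\mu$ grows at least like a power of $n$. Put
\[
W_n(t):=\frac{\#(\CX_n\cap r(t+B))-nF(r(t+B))}{\sqrt\mu},\qquad
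Q_n(t):=r^{-\alpha}\int_B\bigl(1-\bar f(r(t+z))\bigr)dz.
\]
Then $nF(r(t+B))=\mu-\sqrt\mu\,\chi_nQ_n(t)$, and so
\begin{equation}\label{eq:rep}
\frac{\Delta_n+1-\mu}{\sqrt\mu}=\max_i\,(W_n-\chi_nQ_n)(X_i/r),\qquad
\frac{\widetilde\Delta_n-\mu}{\sqrt\mu}=\max_i\,(W-\chi_nQ_n)(X_i/r).
\end{equation}
We have $Q_n\to Q$ locally uniformly, and by \eqref{eq:peak} there is $c_0>0$ with
\begin{equation}\label{eq:Qlow}
Q_n(t)\ge c_0\min(\|t\|,1/r)^\alpha\qquad(\|t\|\ge2).
\end{equation}

\subsection{Localization}
\begin{lemma}\label{lem:tight}
The finite-dimensional distributions of $W_n$ converge to those of $W$.
For every $j>2d$, uniformly over unit cubes $C$ and $\delta\in(0,1]$,
\[
\E\Bigl[\sup_C|W_n|^j\Bigr]\le c,\qquad
\E\Bigl[\sup_{s,t\in C,\ \|s-t\|_\infty\le\delta}|W_n(s)-W_n(t)|^j\Bigr]\le c\,(\delta+\mu^{-1})^{j/2-d}.
\]
The same bounds hold for $W$.
\end{lemma}

\begin{proof}
The covariances converge because $r\to0$, and the first claim follows from Lindeberg's theorem.
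By \eqref{eq:rosenthal} and \eqref{eq:psi}, $\E|W_n(t)|^j\le c$, and $\E|W_n(s)-W_n(t)|^j\le c\|s-t\|_\infty^{j/2}$ whenever $\|s-t\|_\infty\ge1/\mu$.
So for $2^{-i}\ge1/\mu$, the largest increment between neighbors in the dyadic grid of mesh $2^{-i}$ in $C$ has $L^j$ norm at most $c\,2^{-i(1/2-d/j)}$.

In a cube of the finest such grid, with corner $t$, we have $|W_n(s)-W_n(t)|\le(N_t+\E N_t)/\sqrt\mu$.
Here $N_t$ counts the $X_i$ with $\bigl|\|X_i/r-t\|-1\bigr|\le c/\mu$, and is binomial with bounded mean.
The maximum of this bound over the $O(\mu^d)$ cubes has $L^j$ norm at most $c\mu^{d/j-1/2}$.
Summing over the dyadic levels below $\delta$, as in Kolmogorov's continuity criterion, gives both estimates.
For $W$ the increment bound holds at all scales.
\end{proof}

\begin{lemma}\label{lem:loc}
For each of the two maxima in \eqref{eq:rep},
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\Prob[\text{it is attained at some $X_i$ with }\|X_i\|>Rr]=0.
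\]
\end{lemma}

\begin{proof}
Let $V$ be $W_n$ or $W$.
Apply Lemma~\ref{lem:tight} with $j\alpha>d$ and sum over unit cubes.
Since $\liminf\chi_n>0$, outside an event of probability at most $cR^{d-j\alpha}$ we have
\begin{equation}\label{eq:growth}
|V(t)|\le\tfrac12c_0\chi_n\|t\|^\alpha\quad\text{for }\|t\|\ge R,\qquad |V|\le\tfrac14c_0\chi_nR^\alpha\quad\text{on }B.
\end{equation}
With probability tending to $1$ some $X_i/r$ lies in $B$, and there $V-\chi_nQ_n\ge-c_0\chi_nR^\alpha/3$ if $R$ is large.
For $R\le\|t\|\le1/r$, \eqref{eq:Qlow} gives $V-\chi_nQ_n\le-c_0\chi_nR^\alpha/2$.
For $\|t\|>1/r$ it gives $\chi_nQ_n\ge c_0\sqrt\mu$.
Moreover $\max_iV(X_i/r)\le c_0\sqrt\mu/2$ except with probability $ne^{-c\mu}\to0$, by a binomial or Gaussian tail bound conditional on $X_i$.
As $\chi_n=o(\sqrt\mu)$, these distant vertices do not attain the maximum either.
\end{proof}

\subsection{Decoupling}
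\begin{proof}[Proof of Theorem~\ref{thm:local}]
Cover $RB$ by disjoint cubes $C_1,\dots,C_J$ of side $\delta$, with centers $t_l$, and put
\[
\Theta_l:=\max\{nF(X_i+rB)/\sqrt\mu:X_i\in rC_l\}.
\]
Given $\epsilon>0$, Lemmas~\ref{lem:tight} and~\ref{lem:loc} let us choose $R$ and then $\delta$ so that, for large $n$ and with probability at least $1-\epsilon$, the variables $\Delta_n/\sqrt\mu$ and $\widetilde\Delta_n/\sqrt\mu$ are within $\epsilon$ of
\begin{equation}\label{eq:two}
\max_l\{\Theta_l+W_n(t_l)\}\qquad\text{and}\qquad\max_l\{\Theta_l+W(t_l)\},
\end{equation}
respectively. It suffices to compare these two laws for fixed $R$ and $\delta$.

Attach independent uniform variables $\xi_i\in[0,1]$ to the $X_i$, and rank pairs $(x,\xi)$ lexicographically by $(F(x+rB),\xi)$.
The rank of $(X_i,\xi_i)$ has no atoms, and $F(rC_l)\sim\delta^d\mu/n$.
So in each $rC_l\times[0,1]$ we can choose a top segment for this ranking with probability exactly $\mu^{1/4}/n$.
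Let $A$ be the union of the $J$ segments.
With probability tending to $1$, each segment contains between $1$ and $2\mu^{1/4}$ of the pairs $(X_i,\xi_i)$.
On that event every $\Theta_l$ equals its version $\Theta_l'$ computed from the pairs in $A$ alone (put $\Theta_l':=0$ for an empty segment).

Replace each pair in $A$ by a fresh sample from the law conditioned on $A^c$.
Given the indices and values of the pairs in $A$, the resulting $n$ pairs are independent with that conditional law.
So they are independent of $(\Theta_l')$.
Let $W_n'$ be computed from them, with the same centering as $W_n$.
On the event above, $|W_n'-W_n|\le2J\mu^{-1/4}$.
Thus $(W_n'(t_l))_l\dto(W(t_l))_l$, and the first variable in \eqref{eq:two} is $\max_l\{\Theta_l'+W_n'(t_l)\}+o_{\Prob}(1)$.
Finally, the map $x\mapsto\max_l\{\Theta_l'+x_l\}$ is $1$-Lipschitz in the maximum norm, whatever $(\Theta_l')$ is.
Conditioning on $(\Theta_l')$ shows that the distance between the two laws in \eqref{eq:two} tends to $0$.
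\end{proof}

\section{Proofs of corollaries}
By Theorem~\ref{thm:local}, we may replace $\Delta_n$ by $\widetilde\Delta_n$.

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
Every fixed non-empty open set contains some $X_i/r$ with probability tending to $1$.
So the second maximum in \eqref{eq:rep}, restricted to $RB$, converges in probability to $\max_{RB}(W-\chi Q)$.
By \eqref{eq:growth}, the maximum defining $Z_\chi$ is almost surely attained, and Lemma~\ref{lem:loc} allows $R\to\infty$.

For the threshold radius, let $y$ be a continuity point of the law of $Z_\chi$, and choose $r_n$ with $\mu_n=k_n-y\sqrt{k_n}$.
By \eqref{eq:dual},
\[
\Prob[k_n-n\fm S_{k_n}^d\ge y\sqrt{k_n}]=\Prob[\Delta_n\ge k_n]\to\Prob[Z_\chi\ge y].
\]

Since $Z_\chi\ge W(0)-\chi Q(0)$, it is unbounded above.
By Gaussian concentration it exceeds its median by $x$ with probability at most $e^{-x^2/2}$, whereas a Gumbel law has an exponential upper tail.
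\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:super}]
Taylor's theorem for $f$ and its first two derivatives shows that $Q_n\to Q$ in $C^2$ on compact sets.
By \eqref{eq:nondeg} and \eqref{eq:Qlow}, for large $n$ the function $Q_n$ has a unique minimizer $t_n$, and $t_n\to0$.
Thus $\lambda_n^*(r)=\mu-\sqrt\mu\,\chi_nQ_n(t_n)$.
The function $\widehat Q_n:=Q_n-Q_n(t_n)$ is bounded away from $0$ outside any neighborhood of the origin, and $\widehat Q_n(t_n+z)\sim z^\top\Sigma z/2$ as $n\to\infty$ and $z\to0$.
Hence the set $\{\widehat Q_n\le y\mu^{-2/d}\}$ shrinks to $0$ and has volume $(v_\Sigma y^{d/2}+o(1))/\mu$.
For $U_n:=\min_i\widehat Q_n(X_i/r)$ we get
\[
\Prob[\mu^{2/d}U_n>y]=\Bigl(1-\frac{v_\Sigma y^{d/2}+o(1)}n\Bigr)^n\to\Prob[U>y].
\]

Let $t'$ and $t''$ be points $X_i/r$ attaining $U_n$ and $\widetilde\Delta_n$, respectively.
Then $t'\to0$ in probability, and $\widehat Q_n(t'')\le U_n+(W(t'')-W(t'))/\chi_n$.
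Since $t''$ is tight by Lemma~\ref{lem:loc} and $\chi_n\to\infty$, also $t''\to0$ in probability. Now
\[
W(t')-\chi_nU_n\le\frac{\widetilde\Delta_n-\lambda_n^*(r)}{\sqrt\mu}\le W(t'')-\chi_nU_n.
\]
So the middle term is $W(0)-\tau_n\mu^{2/d}U_n+o_{\Prob}(1)$.
As $W$ is independent of $U_n$, the first assertion follows.

For the threshold radius, let $s<s'$ and let $x$ maximize $F(x+sB)$. Then
\[
n\,(s'^d-s^d)\inf_{x+s'B}f\le\lambda_n^*(s')-\lambda_n^*(s)\le n\fm(s'^d-s^d),
\]
and the two bounds are asymptotically equal as $s'\to0$, because $x\to0$.
Fix $y$ and define $r_n'$ by $n\fm r_n'^{\,d}=\mu_n-y(1+\tau_n)\sqrt{\mu_n}$.
Since $\tau_n=o(\sqrt{\mu_n})$, we have $r_n'\sim r_n$, and the bounds give $k_n-\lambda_n^*(r_n')=(y+o(1))(1+\tau_n)\sqrt{\mu_n}$.
Apply \eqref{eq:dual} and the first assertion with the radii $r_n'$.
\end{proof}

\begin{remark}\label{rem:example}
Let $d=2$, $B=[-\frac12,\frac12]^2$ and $h(x,y)=14x^4-7x^2y^2+y^4$, which is positive away from $0$.
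Direct integration gives
\[
Q(x,y)=14x^4-7x^2\bigl(y^2-\tfrac1{24}\bigr)+\bigl(y^2-\tfrac1{24}\bigr)^2+\tfrac{49}8x^2+\text{constant}.
\]
So $Q$ has exactly two minimizers $\pm t_0=(0,\pm24^{-1/2})$, both non-degenerate.
Let $r_n\to0$ with $\chi_nr_n\to\infty$, and apply the preceding proof in each of the half-planes $y>0$ and $y<0$.
If $\bar f=1-h$ near $0$, the two local minima of $Q_n$ are equal, and $(\Delta_n-\lambda_n^*(r_n))/\sqrt{\mu_n}\dto\max\{W(t_0),W(-t_0)\}$.
If $\bar f=1-h+y^5$ near $0$, they differ by an amount of order $r_n$, and the limit is standard normal.
Thus \eqref{eq:nondeg} cannot be dropped from Corollary~\ref{cor:super}.
\end{remark}

\appendix

\section{Tail estimates and an expectation formula}
We use the Mecke formula \cite[Theorem~4.1]{LP}: if $\eta$ is a Poisson process with $\sigma$-finite intensity measure $\Lambda$ and $g\ge0$ is measurable, then
\begin{equation}\label{eq:mecke}
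\E\Bigl[\sum_{x\in\eta}g(x,\eta)\Bigr]=\int\E[g(x,\eta+\delta_x)]\,\Lambda(dx).
\end{equation}
We also use Rosenthal's inequality in the following form. If $N$ is a sum of independent centered variables bounded by $2$, with total variance at most $v$, then for $j\ge2$
\begin{equation}\label{eq:rosenthal}
\E|N|^j\le c(j)\,(v^{j/2}+v).
\end{equation}

\begin{lemma}\label{lem:tail}
Along an admissible sequence, $\Psi(\lambda,k)\sim e^{-I(\lambda,k)}/\sqrt{2\pi u}$ and $I(\lambda,k)\sim u/2$.
If $b\sim1/\eps$ and $s,y$ are bounded, then passing to $(\lambda-sb,k+yb)$ multiplies $\lambda$, $\eps$ and $u$ by $1+o(1)$, and
\[
I(\lambda-sb,k+yb)=I(\lambda,k)+s+y+o(1),\qquad\Psi(\lambda-sb,k+yb)\sim e^{-s-y}\Psi(\lambda,k).
\]
\end{lemma}

\begin{proof}
Note that $1/\eps=(k-\lambda)/u=o(k-\lambda)$.
The ratio $\lambda/(j+1)$ of consecutive Poisson probabilities is at most $1/(1+\eps)$ for $j\ge k$, and equals $1-\eps+o(\eps)$ for $j=k+O(1/\eps)$.
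Hence $\Psi(\lambda,k)\sim\eps^{-1}\Prob[\Po(\lambda)=\lceil k\rceil]$, and Stirling's formula gives the first claim.
The second is Taylor's formula.
The rest follows from $b=o(k-\lambda)$, $\partial_\lambda I=-\eps$ and $\partial_kI=\log(1+\eps)$.
\end{proof}

\section{Identification of the constant}\label{app:pickands}
\begin{lemma}
We have $\CH=\lim_{R\to\infty}R^{-d}\,\E[\sup_{[0,R]^d}e^{Y}]$. If $B=[-\frac12,\frac12]^d$, then $\CH=1$.
\end{lemma}

\begin{proof}
We use exponential tilting, as in Dieker and Yakir~\cite{DY}.
Under $e^{Y(t)}d\Prob$, the field $Y(t+\cdot)-Y(t)$ has the law of $Y$, as one checks from its mean and covariance.
So $\mathsf m(A):=\E[\sup_Ae^Y]$, with $\mathsf m(\emptyset):=0$, is translation invariant.
Let $A=[0,R]^d$ with $R$ an integer. Splitting according to the position of the maximum and using \eqref{eq:mecke},
\[
\E[\mathsf m(\Pi_\rho\cap A)]=\rho\int_A\Prob[Y<0\text{ on }\Pi_\rho\cap(A-t)]\,dt\sim R^d\rho\,\vartheta(\rho)\qquad(R\to\infty).
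\]
Dividing $A$ into unit cubes gives
\[
0\le R^{-d}\bigl(\mathsf m(A)-\E[\mathsf m(\Pi_\rho\cap A)]\bigr)\le\mathsf m([0,1]^d)-\E[\mathsf m(\Pi_\rho\cap[0,1]^d)].
\]
The right-hand side tends to $0$ as $\rho\to\infty$, by continuity of $Y$ and dominated convergence. This proves the formula.

For the cube, $\phi(t)=\sum_i|t_i|$, so $Y$ is a sum of $d$ independent one-dimensional processes, each a two-sided Brownian motion of variance $2|t_i|$ with mean $-|t_i|$.
Hence $\CH$ is the $d$th power of the classical Pickands constant for Brownian motion, which equals $1$ (see \cite{Pic,DY}).
\end{proof}

\end{document}
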